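\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hh}{\widehat{H}_0^1(\Omega)}
\newcommand{\Cc}{C_0^\infty(\Omega)}
\newcommand{\IO}{\int_\Omega}
\newcommand{\dx}{\,dx}

\begin{document}

\title[A short proof of Xie's bound]
{A short proof of Xie's sharp pointwise bound\\
for functions with $L^2$-Laplacians\\ on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 26D10, 35B45}

\begin{abstract}
We give a short proof of Xie's optimal inequality
\[
\sup_\Omega|u|\le(2\pi)^{-1/2}\,
\|\nabla u\|_{L^2}^{1/2}\,\|\Delta u\|_{L^2}^{1/2}
\]
for functions vanishing on the boundary of an open set
$\Omega\subset\R^3$. We multiply $\Delta u$ by $u$ times an explicit
weight, integrate by parts, and complete a square. The weight does not
depend on $\Omega$, and no boundary value problem is solved.
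\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the inequality
\begin{equation}\label{main}
\sup_\Omega|u|\le\frac1{\sqrt{2\pi}}
\left(\IO|\nabla u|^2\dx\,\IO|\Delta u|^2\dx\right)^{1/4},
\end{equation}
due to Xie [1], [2]. Here $\Omega$ is any open subset of $\R^3$ and $u$
has zero boundary values. Our proof is a computation with the product
rule on test functions, followed by the passage to the limit that
defines the boundary condition.

Xie's proof begins with a smooth bounded domain. He maximizes a quotient
over finite sums of eigenfunctions, bounds the maximum by the $L^2$ norm
of a Green function, and estimates that function by the maximum
principle. Two approximations then remove the restrictions on $u$ and on
$\Omega$. In [3] he obtained sharp bounds from integral representations
with the Green function of an arbitrary open set. Ilyin and Zelik [4]
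treat \eqref{main} on $H^2\cap H^1_0$ within a general theory that
expresses best constants through Green functions. Li [5], answering
questions of Heywood, gives several proofs of sharp interpolation
inequalities for the Dirichlet Laplacian on general domains.

The argument below needs no eigenfunctions, no Green function or heat
kernel of $\Omega$, no maximum principle or Kato inequality, and no
approximation of the domain. It uses the multiplier $pu$, where $p$ is a
smoothed version of
\[
\frac1{e^{|x|}-1}=-\frac{\Delta w}{w},
\qquad w(x)=\frac{1-e^{-|x|}}{|x|},
\]
and $w$ is Xie's extremal function on $\R^3$. Since $pu$ inherits the
zero boundary values of $u$, the shape of $\Omega$ never enters.

The algebra in Step 2 is classical. It is Picone's identity, also known
as the ground state substitution, together with its polarized form.
Combined with the square in Step 3, the latter amounts to the
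fourth-order Picone identity of Dunninger [6]; see also Wong [7], and
see [8] for its use in Rellich inequalities. Passing from an additive
to a multiplicative bound is standard (compare [4]), and the example in
Step 4 is Xie's. The contribution here is to apply Picone's identities to
a mollification of $w$, which yields \eqref{main} on all open sets at
once. I have not seen this done before, although I know [3] and [5]
only from their abstracts.

\section{The main results}

Throughout, $\Omega\subset\R^3$ is a nonempty open set and $\|\cdot\|$
is the norm of $L^2(\Omega)$. As in [1], $\Hh$ denotes the completion of
$\Cc$ with respect to $\|\nabla\cdot\|$. It is a space of functions by
the Sobolev inequality
\begin{equation}\label{sob}
\|\varphi\|_{L^6}\le C\|\nabla\varphi\|,\qquad\varphi\in\Cc .
\end{equation}
The Laplacian is taken in the distributional sense in $\Omega$. We prove
the following result, which is Theorem 1 of [1].

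\begin{theorem}
If $u\in\Hh$ and $\Delta u\in L^2(\Omega)$, then
\[
\sup_\Omega|u|\le\frac1{\sqrt{2\pi}}\,
\|\nabla u\|^{1/2}\|\Delta u\|^{1/2}.
\]
There is no $\Omega$ for which $1/\sqrt{2\pi}$ can be replaced by a
smaller constant.
\end{theorem}

We bound the essential supremum. This is also the supremum of the
continuous representative of $u$, which exists because
$u\in H^2_{\rm loc}(\Omega)$. That regularity plays no other part in the
proof.

\begin{cor}
Theorem 1 also holds for functions with values in $\R^m$ or
$\mathbf{C}^m$.
\end{cor}

\section{Proof}

Steps 1--3 prove the inequality for real $u$, and Step 4 proves that the
constant is optimal.

\medskip
{\em Step} 1. We construct the weight. With $r=|x|$, let
\[
w=\frac{1-e^{-r}}{r}=\int_0^1e^{-sr}\,ds,\qquad k=\frac{e^{-r}}{r}.
\]
Then $w$ is Lipschitz, $0<w\le w(0)=1$, and $w+k=1/r$. Also
$-\Delta w=-(rw)_{rr}/r=k$ for $r>0$. As $\nabla w$ is bounded,
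$-\Delta w=k$ holds in the sense of distributions on $\R^3$.

Fix $\eta\in C_0^\infty(\R^3)$ with $\eta\ge0$ and $\int\eta\dx=1$, and
set
\[
a=\eta*w,\qquad b=\eta*k,\qquad p=b/a .
\]
These functions are smooth on $\R^3$. Since $-\Delta(1/r)=4\pi\delta$,
we have
\begin{equation}\label{ab}
0<a\le1,\qquad b\ge0,\qquad-\Delta a=b,\qquad-\Delta(a+b)=4\pi\eta .
\end{equation}
As $|x|\to\infty$, both $b$ and $\nabla b=(\nabla\eta)*k$ are
$O(e^{-|x|})$, while $|x|a\to1$ and $\nabla a$ stays bounded. Hence $p$
and $\nabla p$ decay exponentially, and so belong to $L^3\cap L^\infty$.

\medskip
{\em Step} 2. Let $\varphi\in\Cc$ and $q=\varphi/a$, so that
$\varphi=aq$ and $p\varphi=bq$. The product rule gives
\begin{align*}
|\nabla(aq)|^2&=\nabla a\cdot\nabla(aq^2)+a^2|\nabla q|^2,\\
2\,\nabla(aq)\cdot\nabla(bq)&=\nabla b\cdot\nabla(aq^2)
+\nabla a\cdot\nabla(bq^2)+2ab\,|\nabla q|^2 .
\end{align*}
Add these identities, discard the nonnegative terms containing
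$|\nabla q|^2$, and integrate by parts using \eqref{ab}. The result is
\[
\|\nabla\varphi\|^2+2\IO\nabla\varphi\cdot\nabla(p\varphi)\dx
\ge\IO\left(4\pi\eta\,aq^2+b^2q^2\right)dx .
\]
Since $aq^2=\varphi^2/a\ge\varphi^2$, it follows that
\begin{equation}\label{key}
4\pi\IO\eta\varphi^2\dx\le\|\nabla\varphi\|^2
+2\IO\nabla\varphi\cdot\nabla(p\varphi)\dx-\|p\varphi\|^2 .
\end{equation}

\medskip
{\em Step} 3. Let $u$ be as in Theorem 1, and take $\varphi_n\in\Cc$
converging to $u$ in $\Hh$. By \eqref{sob}, $\varphi_n\to u$ in $L^6$.
Because $p,\nabla p\in L^3\cap L^\infty$, H\"older's inequality shows
that $p\varphi_n\to pu$ in $H^1(\Omega)$. Thus \eqref{key} holds with
$u$ in place of $\varphi$. Moreover $p\varphi_n\in\Cc$, so the
definition of $\Delta u$ gives, in the limit,
\[
\IO\nabla u\cdot\nabla(pu)\dx=-\IO pu\,\Delta u\dx .
\]
Inserting this in \eqref{key} and completing the square, we get
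\begin{equation}\label{add}
4\pi\IO\eta u^2\dx\le\|\nabla u\|^2+\|\Delta u\|^2-\|\Delta u+pu\|^2
\le\|\nabla u\|^2+\|\Delta u\|^2 .
\end{equation}
The last expression does not involve $\eta$. Letting $\eta$ run through
mollifiers centered at a Lebesgue point of $u^2$, we conclude that
\[
4\pi\sup_\Omega u^2\le\|\nabla u\|^2+\|\Delta u\|^2 .
\]
Applied to $u(tx)$ on the open set $t^{-1}\Omega$, this reads
\[
4\pi\sup_\Omega u^2\le t^{-1}\|\nabla u\|^2+t\,\|\Delta u\|^2,
\qquad t>0 .
\]
The infimum of the right side is $2\|\nabla u\|\,\|\Delta u\|$, which
proves \eqref{main}.

\medskip
{\em Step} 4. For optimality we follow [1]. In this step norms are taken
over $\R^3$. At infinity $w=O(r^{-1})$ and $\nabla w=O(r^{-2})$, so
Green's formula gives $\|\nabla w\|^2=\int wk\dx$. Therefore
\[
\|\nabla w\|^2=4\pi\int_0^\infty(1-e^{-r})e^{-r}\,dr=2\pi,\qquad
\|\Delta w\|^2=4\pi\int_0^\infty e^{-2r}\,dr=2\pi .
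\]
Choose $\chi\in C_0^\infty(\R^3)$ equal to $1$ near the origin, and let
$w_R=\chi(x/R)\,w$. The terms of $\nabla w_R$ and $\Delta w_R$ in which
$\chi$ is differentiated are $O(R^{-2})$ and are supported in a set of
volume $O(R^3)$, so they tend to zero in $L^2$ as $R\to\infty$. Hence
\[
w_R(0)=1,\qquad
\|\nabla w_R\|^{1/2}\|\Delta w_R\|^{1/2}\to\sqrt{2\pi}.
\]
Fix $x_0\in\Omega$. For each $R$ and all large $t$, the Lipschitz
function $w_R(t(x-x_0))$ has compact support in $\Omega$, so it
satisfies the hypotheses of Theorem 1. It equals $1$ at $x_0$, and the
product of norms above is unchanged by translation and dilation. Thus
any constant admissible for $\Omega$ is at least $1/\sqrt{2\pi}$. \qed

\section{Application to vector fields}

To prove Corollary 1, identify $\mathbf{C}^m$ with $\R^{2m}$ and sum
\eqref{add} over the components of $\mathbf u$. This gives
\[
4\pi\IO\eta|\mathbf u|^2\dx\le
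\|\nabla\mathbf u\|^2+\|\Delta\mathbf u\|^2 ,
\]
and the rest of Step 3 applies to $|\mathbf u|^2$ in place of $u^2$.
Fields with a single nonzero component show that the constant remains
optimal. \qed

\medskip
In particular, if $\mathbf u\in\Hh^3$ and
$\Delta\mathbf u\in L^2(\Omega)^3$, then
\[
\left|\IO(\mathbf u\cdot\nabla\mathbf u)\cdot\Delta\mathbf u\dx\right|
\le\frac1{\sqrt{2\pi}}\,
\|\nabla\mathbf u\|^{3/2}\|\Delta\mathbf u\|^{3/2}.
\]
This is the bound on the nonlinear term that underlies the existence
theorem for the Burgers equation in [1, \S4] and [9].

\begin{thebibliography}{9}

\bibitem{1} W. Xie, {\em A sharp pointwise bound for functions with
$L^2$-Laplacians on arbitrary domains and its applications}, Bull. Amer.
Math. Soc. (N.S.) {\bf 26} (1992), 294--298.

\bibitem{2} W. Xie, {\em A sharp pointwise bound for functions with
$L^2$-Laplacians and zero boundary values of arbitrary three-dimensional
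domains}, Indiana Univ. Math. J. {\bf 40} (1991), 1185--1192.

\bibitem{3} W. Xie, {\em Integral representations and $L^\infty$ bounds
for solutions of the Helmholtz equation on arbitrary open sets in $\R^2$
and $\R^3$}, Differential Integral Equations {\bf 8} (1995), 689--698.

\bibitem{4} A. A. Ilyin and S. V. Zelik, {\em Green's function
asymptotics and sharp point-wise interpolation inequalities},
arXiv:1303.0957.

\bibitem{5} D. Li, {\em On some conjectures of Heywood}, Pacific J.
Math. {\bf 306} (2020), 221--263.

\bibitem{6} D. R. Dunninger, {\em A Picone integral identity for a class
of fourth order elliptic differential inequalities}, Atti Accad. Naz.
Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) {\bf 50} (1971), 630--641.

\bibitem{7} P.-K. Wong, {\em Integral inequalities of Wirtinger-type and
fourth-order elliptic differential inequalities}, Pacific J. Math.
{\bf 40} (1972), 739--751.

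\bibitem{8} M. Ruzhansky and B. Sabitbek, {\em Hardy and Rellich
inequalities with Bessel pairs}, arXiv:2101.07008.

\bibitem{9} J. G. Heywood and W. Xie, {\em Smooth solutions of the vector
Burgers equation in nonsmooth domains}, Differential Integral Equations
{\bf 10} (1997), 961--974.

\end{thebibliography}

\end{document}
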